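\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{restateone}{Theorem~\ref{thm:copnumber} (restated)}
\newtheorem*{restatetwo}{Theorem~\ref{thm:allk} (restated)}

\newcommand{\cop}{\operatorname{cop}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\dem}{\operatorname{dem}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Req}{\mathit{Req}}
\newcommand{\Ans}{\mathit{Ans}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CN}{\textsc{Cop Number}}
\newcommand{\CR}{\textsc{Cops and Robber}}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
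#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{Tight Unconditional Lower Bounds on Computing the Cop Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, without any complexity assumption, that every deterministic algorithm computing the cop number of an $n$-vertex graph takes time $2^{\Omega(\sqrt n\log n)}$. The bound holds already for graphs of diameter two, where it meets the running time of backward induction. Thus on these graphs the complexity of the problem is $2^{\Theta(\sqrt n\log n)}$, and the same holds on all connected graphs if Meyniel's conjecture is true. This closes the gap left by Brandt, Pettie, and Uitto, who obtained the bound $2^{\Omega(\sqrt n)}$ under the Exponential Time Hypothesis.

More generally, for every number $k$ of cops that tends to infinity and is at most a small constant times $\sqrt n$, we show that the optimal time for deciding whether $k$ cops win is $\binom nk^{1+o(1)}$.
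\end{abstract}

\section{Introduction}\label{sec:intro}

We determine how much time is needed to find the number of cops that can catch a robber on a graph. The standard algorithm lists all positions of the game and works backwards from the captures. On an $n$-vertex graph with cop number $O(\sqrt n)$ it runs in time $2^{O(\sqrt n\log n)}$. We show that no deterministic algorithm has an exponent of smaller order. We begin with the problem and with what was known about it.

\paragraph{\CN}
The game of Cops and Robber is played on an undirected graph $G$. First $k$ cops choose vertices, and then the robber chooses one. After that the two sides alternate, starting with the cops. In a turn, each piece of the moving side either stays or moves along an edge. Both sides see everything, and the cops win if one of them ever shares a vertex with the robber. The \emph{cop number} $\cop(G)$ is the least $k$ for which the cops can force a win. The game goes back to Quilliot~\cite{Qui78} and to Nowakowski and Winkler~\cite{NW83}, and the cop number to Aigner and Fromme~\cite{AF84}; see the book~\cite{BN11} for an introduction.

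\problembox{\CN}{A connected undirected graph $G$.}{Compute $\cop(G)$.}

The running time of the known algorithms is governed by how large $\cop(G)$ can be. Meyniel's conjecture~\cite{Fra87} states that $\cop(G)=O(\sqrt n)$ for connected graphs. It is open. After the sublinear bounds of Lu and Peng~\cite{LP12} and of Scott and Sudakov~\cite{SS11}, Erde~\cite{Erd26} recently proved $\cop(G)=O(n^{1-\varepsilon})$ for every $\varepsilon<1/4$. For graphs of diameter two the conjecture is a theorem~\cite{LP12,Wag15}.

\paragraph{\CR}
In the decision version the number of cops is given.

\problembox{\CR}{A connected undirected graph $G$ and an integer $k$.}{Decide whether $\cop(G)\le k$.}

Berarducci and Intrigila~\cite{BI93} solved this problem in time $n^{O(k)}$. Clarke and MacGillivray~\cite{CM12} gave the bound $O(n^{2k+2})$, and Petr, Portier, and Versteegen~\cite{PPV22} improved it to $O(kn^{k+2})$.

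Goldstein and Reingold~\cite{GR95} proved EXPTIME-completeness for directed graphs and for games with a prescribed starting position, and conjectured it for the game itself. The problem was shown to be NP-hard by Fomin et al.~\cite{FGKNS10}, PSPACE-hard by Mamino~\cite{Mam13}, and finally EXPTIME-complete by Kinnersley~\cite{Kin15}. By the time hierarchy theorem this gives a lower bound $2^{n^\delta}$, where $\delta>0$ depends on the polynomial blow-up of the reductions.

The closest earlier work is that of Brandt, Pettie, and Uitto~\cite{BPU18}. They showed that \CR{} needs time $n^{k-o(1)}$ under the Strong Exponential Time Hypothesis, and that \CN{} needs time $2^{\Omega(\sqrt n)}$ under the Exponential Time Hypothesis (ETH). They compared the second bound with the upper bound $2^{O(\sqrt n\log n)}$ that follows from Meyniel's conjecture, which leaves a factor $\log n$ in the exponent undecided. Since then even the weaker bound has lost its support, as two preprints of October 2026 refute ETH; see \cite{OAI26a} and the account in~\cite{MHG26}. The replacement proposed in~\cite{MHG26}, that 3-SAT needs time $2^{n^{1-o(1)}}$, is too coarse to detect logarithmic factors in an exponent.

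\paragraph{Our results.}
We close the gap and need no hypothesis to do so. Algorithms are deterministic and run on a random access machine (RAM), as specified in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:copnumber}
There is a constant $c>0$ such that every algorithm for \CN{} on graphs of diameter two has worst-case running time at least $2^{c\sqrt n\log n}$ on $n$-vertex graphs, for all sufficiently large $n$. Conversely, \CN{} on graphs of diameter two can be solved in time $2^{O(\sqrt n\log n)}$.
\end{theorem}

The lower bound of course applies to algorithms for all connected graphs. There it is optimal if Meyniel's conjecture holds. Theorem~\ref{thm:copnumber} is the extreme case of a bound that covers every number of cops up to order $\sqrt n$.

\begin{theorem}\label{thm:allk}
There is a constant $C$ with the following property. For every algorithm for \CR{} on graphs of diameter two, all sufficiently large $n$, and all $k$ with $2\le k\le\sqrt n/C$, there is an $n$-vertex graph $G$ of diameter two such that the algorithm makes more than
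\[
\Bigl(\frac{n}{Ck}\Bigr)^{k}
\]
steps on $(G,k)$. Conversely, for $k\le n$, \CR{} can be solved on all graphs in time $(9n/k)^k\,n^{O(1)}$.
\end{theorem}

If $k\to\infty$ within this range, both bounds are $\binom nk^{1+o(1)}$. So backward induction is optimal even in the leading constant of the exponent.

\paragraph{Methods}
We let the game simulate an alternating machine and then diagonalize. This route to unconditional bounds has been taken for pebble games by Adachi, Iwata, and Kasai~\cite{AIK84} and by Berkholz~\cite{Ber13}, and recently for Weisfeiler--Leman equivalence~\cite{OAI26b}. Our task is to fit $\Theta(k\log k)$ bits of memory, together with all the rules for using them, into a graph on $O(k^2)$ vertices. Up to a constant factor, this is the size of the smallest known graphs on which a robber can evade $k$ cops at all.

We split the memory into $k$ groups of about $\log(n/k)$ bits and let the position of one cop store one group. Such grouping is the usual source of a logarithm in the exponent of a lower bound~\cite{LMS18,CFG17}. Each group is a queue that interacts with the rest of the game only through a constant number of signals. All rules can then be enforced by one shared graph built from lines over a finite field, and a second family of curves brings the diameter down to two.

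Several ingredients come from earlier work on the game. Mamino~\cite{Mam13} and Kinnersley~\cite{Kin15} give the robber a refuge from which he can restart the simulation. Brandt, Emek, Uitto, and Wattenhofer~\cite{BEUW20} use exits and traps to make the cops act as the digits of a counter. They, and independently Kinnersley~\cite{Kin18}, show in this way or by related constructions that a game with $k$ cops can last $\Omega(n^{k+1})$ rounds. Those results bound the length of play, and not the time needed to find the winner.

To get the leading constant in Theorem~\ref{thm:allk}, we must simulate $T$ steps of a RAM in alternating space $\log T+O(\log\log T)$. The classical simulation~\cite{CKS81} gives $O(\log T)$. We adapt the simulation of RAMs by cyclic circuits due to Heath, Kolesnikov, and Ostrovsky~\cite{HKO23} and to Heath~\cite{Hea23}.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:lemmata} contains two lemmata on memory access, followed by the chain of reductions. The theorems are proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} lists open problems.

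\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs}
Graphs are simple and undirected, and we use the name of a graph also for its vertex set. We write $N[v]$ for the closed neighborhood of $v$, and $[k]$ for $\{1,\dots,k\}$. Logarithms are binary. A vertex $v$, or a cop standing on it, \emph{guards} the vertices of $N[v]$. A robber who ends his turn on a guarded vertex is caught in the next move, and otherwise he survives that move. We use the following result for the upper bound in Theorem~\ref{thm:copnumber}.

\begin{proposition}[Wagner \cite{Wag15}]\label{prop:wagner}
Every $n$-vertex graph $G$ of diameter two has $\cop(G)\le\sqrt{2n}$.
\end{proposition}

\paragraph{Random access machines}
A RAM has a finite program, finitely many registers, and a memory whose cells hold nonnegative integers. Each instruction takes one step. The instructions are loads and stores with indirect addressing, conditional jumps, and a fixed finite set of polynomial-time computable operations that includes the usual arithmetic. As usual, an \emph{algorithm} may use only numbers of $O(\log(n+T))$ bits, where $T$ is its worst-case running time for the given $n$ (and $k$). The input graph may be given by a matrix or by lists. This model includes the word RAM and multitape Turing machines.

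Let $x$ be a binary string with $|x|<\ell^2$ that begins with a self-delimiting code of a RAM program. Run this program with $x$ in its first register and zeros everywhere else. We call $x$ \emph{$\ell$-accepting} if the run accepts within $2^\ell/\ell^3$ steps without producing a number of more than $\ell^2$ bits. Whenever we use this notion, $\ell$ is assumed to exceed a suitable constant. We identify $\ell$-bit strings with the integers $0,\dots,2^\ell-1$, the most significant bit coming first.

\paragraph{Alternating machines and queue programs}
An alternating Turing machine~\cite{CKS81} accepts if it has a finite accepting computation tree. We use the standard fact that polynomial-time functions have polynomial-size circuits constructible in logarithmic space~\cite{AB09}. We may assume that negations are applied only to inputs and that the complement of each output is also available.

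A \emph{$(k,w)$-program} has $k$ queues, each holding exactly $w$ bits and initially $0^w$. It has a finite set of instructions, one of which is the start instruction. Each instruction $I$ carries an \emph{operation}, which is either $\idle$ or a triple $(i,b,b')\in[k]\times\{0,1\}^2$. The operation $(i,b,b')$ removes the first bit of queue $i$ and appends $b'$, provided that the first bit is $b$. Otherwise the run \emph{fails}.

An instruction is either \emph{accepting} or has four successors $I_{\xi,\eta}$ with $\xi,\eta\in\{0,1\}$. Suppose the operation of $I$ has been executed. If $I$ is accepting, the run \emph{succeeds}. If not, an existential player chooses $\xi$, then a universal player chooses $\eta$, and the run continues with $I_{\xi,\eta}$. The program \emph{accepts} if the existential player can force the run to succeed.

\paragraph{Signal games}
Let $\Gamma=\{\idle\}\cup\{0,1\}^2$, and let
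\[
\Sigma=\{\init\}\cup\bigl(\mathbb Z_3\times\Gamma\times\{0,1\}\bigr)
\]
be the set of \emph{signals}, so $|\Sigma|=31$. A \emph{signal game} with $k\ge2$ cops consists of disjoint graphs $R,B_1,\dots,B_k$, start vertices $q_0\in R$ and $u^0_i\in B_i$, and the following data.
\begin{itemize}
\item Each $u\in B_i$ \emph{shows} a signal $\sig(u)$, and $\sig(u)=\init$ if and only if $u=u_i^0$.
\item Each $q\in R$ \emph{demands} a signal $\dem_i(q)$ from each cop $i$, and $\dem_i(q)=\init$ if and only if $q=q_0$.
\item Each $u\in B_2$ \emph{forbids} a set $\Phi(u)\subseteq\Sigma$.
\end{itemize}
The robber starts on $q_0$ and cop $i$ on $u_i^0$. A round from the position $(q;u_1,\dots,u_k)$ has two parts. First the robber moves to some $q'\in N_R[q]$ with $\dem_2(q')\notin\Phi(u_2)$, and he loses if he cannot. Then each cop $i$ moves to some $u_i'\in N_{B_i}[u_i]$ with $\sig(u_i')=\dem_i(q')$, and the cops lose if one of them cannot. The robber wins every infinite play. This is a reachability game on finitely many positions, so one side has a winning strategy.

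\section{Auxiliary Lemmata}\label{sec:lemmata}

\subsection{Memory Access}\label{sec:memory}

The two lemmata of this subsection are versions of the single access machine and the online permutation network of Heath~\cite{Hea23}; the network is in turn related to that of Cheng and Chen~\cite{CC96}. We give proofs because we need the exact shape of the wiring. The first lemma replaces a RAM computation by a sequence of short states, each of which is looked up at most once.

\begin{lemma}\label{lem:single}
Let $|x|<\ell^2$ and $L=2^{\ell-1}$. There are strings $X_0,\dots,X_{L-1}$ of length $\ell^{O(1)}$ with the following properties.
\begin{enumerate}
\item The string $X_t$ contains $t$ and an address $a_t\in\{0,\dots,t\}\cup\{t+L\}$. The addresses are pairwise distinct.
\item Let the \emph{reply} $y_t$ be $X_{a_t}$ if $a_t\le t$, and the empty string otherwise. Fixed polynomial-time algorithms compute $X_0$ from $(x,1^\ell)$ and $X_{t+1}$ from $(X_t,y_t)$.
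\item The first bit of $X_{L-1}$ is $1$ if and only if $x$ is $\ell$-accepting.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $X_t$ holds the program, its registers and counters, and some work space. We represent the memory by a binary tree of depth $\ell^2$ whose leaves hold the cells. An inner node consists of two pointers, and a null pointer stands for a subtree of zeros. Each $X_t$ has a field that can hold one node, and the number $t$ serves as the pointer to that node. The current state always holds the pointer to the root.

To load or store a cell, we first look up the existing nodes on the path to it, one per state, and copy them to the work space. We then write a new version of the whole path from the leaf upwards, again one node per state. Each new inner node points to the child just written and to the unchanged other child. The old path is now unreachable from the root, so no node is looked up twice. A state that needs no lookup uses the address $t+L$.

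One instruction takes $O(\ell^2)$ states, so $2^\ell/\ell^3$ instructions take fewer than $L$ states. When the program halts or exceeds one of its limits, we record the answer in the first bit and keep it until the end.
\end{proof}

Next we route each lookup from $t$ to $a_t$ without collisions, changing one bit at a time. For $0\le d\le\ell$, let $j_d(t)$ be the number of $t'<t$ such that $a_{t'}$ and $a_t$ agree in their first $d$ bits. Since the addresses are distinct, $j_d(t)<2^{\ell-d}$. Let $P_d(t)$ consist of the first $d$ bits of $a_t$ followed by the $(\ell-d)$-bit expansion of $j_d(t)$. Then $P_d(t)$ determines $t$, and
\[
P_0(t)=t,\qquad P_\ell(t)=a_t .
\]
For $0\le d<\ell$, let $b_d(t)$ be bit number $d+1$ of $a_t$. For $0\le s\le\ell-d$, let $P_{d,s}(t)$ be $P_d(t)$ with its last $s$ bits replaced by those of $P_{d+1}(t)$. Thus $P_{d,0}(t)=P_d(t)$ and $P_{d,\ell-d}(t)=P_{d+1}(t)$. We call the pairs $(d,s)$ \emph{stages} and order them lexicographically. From one stage to the next, $P_{d,s}(t)$ changes in at most one bit.

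\begin{lemma}\label{lem:route}
For every stage $(d,s)$, the map $t\mapsto(P_{d,s}(t),b_d(t))$ is injective.
\end{lemma}

\begin{proof}
Suppose $t<t'$ have the same image. Then $a_t$ and $a_{t'}$ agree in their first $d+1$ bits. Hence
\[
\delta:=P_{d+1}(t')-P_{d+1}(t)=j_{d+1}(t')-j_{d+1}(t)
\]
counts the times in $[t,t')$ whose address has this prefix, and so $1\le\delta\le j_d(t')-j_d(t)$. The numbers $j_d(t)$ and $j_d(t')$ differ only in their last $s$ bits, which gives $\delta<2^s$. But $P_{d+1}(t)$ and $P_{d+1}(t')$ agree in their last $s$ bits, so $2^s$ divides $\delta$. This is a contradiction.
\end{proof}

\subsection{Reductions}\label{sec:reductions}

The reduction has four steps. Lemma~\ref{lem:alt} passes from a RAM to an alternating machine with almost no waste of space. Lemma~\ref{lem:queue} distributes the tape of this machine over $k$ queues, and Lemma~\ref{lem:signal} hands each queue to a cop in a signal game. The main step is Lemma~\ref{lem:graph}, which enforces the rules of any signal game inside the ordinary game, on a graph only a constant factor larger than $k^2$ plus the size of the signal game.

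\begin{lemma}[RAM $\to$ alternating machine]\label{lem:alt}
There is an alternating Turing machine $\cM$ with a read-only input tape, a binary main tape with end markers, and an auxiliary tape, that has the following property. If the main tape initially holds $0^\ell$ and the input $x$ satisfies $|x|<\ell^2$, then $\cM$ uses $O(\log\ell)$ auxiliary cells, and it accepts if and only if $x$ is $\ell$-accepting.
\end{lemma}

\begin{proof}
{\em Records.}
We use the notation of Section~\ref{sec:memory}. Let $m_d(t)$ be the number of $t'\le t$ such that $a_{t'}$ and $a_t$ agree in their first $d$ bits and $b_d(t')=1$. Then
\begin{equation}\label{eq:rank}
j_{d+1}(t)=\begin{cases}m_d(t)-1&\text{if }b_d(t)=1,\\ j_d(t)-m_d(t)&\text{if }b_d(t)=0.\end{cases}
\end{equation}
For every $t<L$ and every stage $(d,s)$ we define the following \emph{records}. Each has an $\ell$-bit location, a label of $O(\log\ell)$ bits, and a content.
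\begin{center}
\begin{tabular}{llll}
record & location & label & content\\ \hline
$\St(t)$ & $t$ & (state) & $X_t$\\
$\Req(t,d,s)$ & $P_{d,s}(t)$ & (request, $d,s,b_d(t)$) & $t,\ a_t,\ j_d(t),\ m_d(t)$\\
$\Ans(t,d,s)$ & $P_{d,s}(t)$ & (answer, $d,s,b_d(t)$) & $y_t$
\end{tabular}
\end{center}
The location and the label form the \emph{name} of the record. By Lemma~\ref{lem:route}, distinct records have distinct names. We encode a record as a $1$ followed by its name and its content, padded to a common length $\ell^{O(1)}$.

{\em Rules.}
The record $\St(0)$ is computed from $x$ and $\ell$. Every other record is computed from at most two \emph{premises} by one of five rules.
\begin{enumerate}
\item $\Req(t,d,0)$ is computed from $\St(t)$ if $d=0$, and from the request of $t$ at the previous stage if $d>0$. This premise gives $j_d(t)$, in the second case by~\eqref{eq:rank}. If $j_d(t)=0$, then $m_d(t)=b_d(t)$. Otherwise the second premise is the unique request of stage $(d,0)$ with location $P_d(t)-1$. It belongs to the last time $t^-<t$ whose address has the same first $d$ bits as $a_t$, and $m_d(t)=m_d(t^-)+b_d(t)$.
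\item For $s\ge1$, $\Req(t,d,s)$ is computed from $\Req(t,d,s-1)$ using~\eqref{eq:rank}.
\item The answer of $t$ at the last stage has location $a_t$. It is computed from the request of $t$ at that stage and, if $a_t\le t$, from $\St(a_t)$.
\item Any other $\Ans(t,d,s)$ is computed from $\Req(t,d,s)$ and the answer of $t$ at the next stage.
\item For $t+1<L$, $\St(t+1)$ is computed from $\St(t)$ and $\Ans(t,0,0)$.
\end{enumerate}
In each rule, the first premise determines the condition that the name of the second must satisfy, and only one record satisfies it. So each rule is a polynomial-time function that, given two records, either reports that they do not fit or outputs a record. Where one premise suffices, we supply it twice.

We need two observations. First, if the conclusion of a rule has location $v$, then each premise has location $v$, or $v-1$, or $v$ with one bit flipped. Second, order the records by $t$, and for equal $t$ list first the state, then the requests by increasing stage, and then the answers by decreasing stage. In this order every record comes after its premises.

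{\em Constructing $\cM$.}
The machine verifies assertions of the form ``there is a record with location $v$ and label $\lambda$, and its $i$th bit is $\beta$''. It keeps $v$ on the main tape and $\lambda,i,\beta$ on the auxiliary tape. The initial assertion is that the first bit of the content of $\St(L-1)$ is $1$.

To verify an assertion, $\cM$ guesses a rule. For each premise it also guesses the label and the way in which the location is obtained from $v$. These guesses take $O(\log\ell)$ bits. It then chooses universally one of the following tests:
\begin{enumerate}
\item[(a)] a given premise exists and its first bit is $1$;
\item[(b)] the rule reports that the premises fit;
\item[(c)] a given bit of the name of the output agrees with $(v,\lambda)$;
\item[(d)] the $i$th bit of the output is $\beta$.
\end{enumerate}
For (b)--(d), it walks from the relevant output of the circuit for the rule down to an input literal. It branches existentially at OR gates and universally at AND gates, using space $O(\log\ell)$. Thus every test ends with an assertion about one bit of one premise. The machine changes $v$ in place to the location of that premise, discards the old guesses, and verifies the new assertion. The computation of $\St(0)$ is treated as a sixth rule without premises, whose literals are checked on the input tape.

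{\em Correctness.}
Every true assertion is accepted, by induction along the above order. Conversely, every accepted assertion is true, by induction on the height of the accepting tree. Indeed, by (a) the guessed premises exist, and they are determined by their names. All literals reached in (b)--(d) hold for these premises, so the tested outputs of the circuit have the asserted values. Hence the rule outputs a record with name $(v,\lambda)$ and $i$th bit $\beta$. The lemma now follows from item~3 of Lemma~\ref{lem:single}.
\end{proof}

\begin{lemma}[Alternating machine $\to$ queue program]\label{lem:queue}
There is a positive integer $\kappa$ with the following property. Given $x$ and positive integers $k,w,w_0,\ell$ with $|x|<\ell^2$ and $\ell+\kappa\log\ell\le kw+w_0$, one can construct a $(k,w)$-program that accepts if and only if $x$ is $\ell$-accepting. The program has $m=O(2^{w_0}|x|\,w\,\ell\log\ell)$ instructions, and the construction takes time $m\log^{O(1)}(mk)$.
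\end{lemma}

\begin{proof}
Encode each auxiliary cell of $\cM$ by a constant number of bits, with zeros for a blank. For a suitable $\kappa$, the two work tapes take at most $\ell+\kappa\log\ell$ bits. We keep $w_0$ of these bits in the name of the current instruction and the others in the queues. The name also holds the state of $\cM$ and the three head positions, for a total of $O(2^{w_0}|x|\,\ell\log\ell)$ combinations.

To read or overwrite a bit of queue $i$, the program rotates this queue $w$ times. In one rotation the existential player guesses the first bit $b$, and the program executes $(i,b,b')$. Here $b'=b$, except at a position that is being overwritten. A wrong guess makes the run fail. One step of $\cM$ needs $O(1)$ such accesses, so it takes $O(w)$ instructions per combination. We may assume that $\cM$ has binary branching, which we implement by the choices $\xi$ and $\eta$. Rejection is implemented by an infinite loop.
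\end{proof}

\begin{lemma}[Queue program $\to$ signal game]\label{lem:signal}
Given a $(k,w)$-program with $k\ge2$ and $m$ instructions, one can construct a signal game with $|R|=6m+1$ and $|B_i|=60\cdot2^w+1$ that the cops win if and only if the program accepts. The running time is linear in the size of the game, up to a polylogarithmic factor.
\end{lemma}

\begin{proof}
{\em Constructing $R$.}
Let $\gamma_i(I)=(b,b')$ if the operation of $I$ is $(i,b,b')$, and let $\gamma_i(I)=\idle$ otherwise. The vertices of $R$ are $q_0$ and all triples $(\theta,I,\xi)$, where $\theta\in\mathbb Z_3$ is the \emph{clock}, $I$ is an instruction, and $\xi\in\{0,1\}$. Such a triple demands $(\theta,\gamma_i(I),\xi)$ from cop $i$. If $I$ is not accepting, we join $(\theta,I,\xi)$ to $(\theta+1,I_{\xi',\eta},\xi')$ for all $\xi'$ and $\eta$. The vertex $q_0$ has clock $0$ and is joined to $(1,I_{\mathrm{start}},0)$.

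{\em Constructing $B_i$.}
The vertices are $u_i^0$ and all tuples $(\theta,\gamma,\xi,y,\xi')$ with $\theta\in\mathbb Z_3$, $\gamma\in\Gamma$, $y\in\{0,1\}^w$, and $\xi,\xi'\in\{0,1\}$. Such a tuple shows the signal $(\theta,\gamma,\xi)$. It has clock $\theta$, \emph{content} $y$, and \emph{choice} $\xi'$. The vertex $u_i^0$ has clock $0$, content $0^w$, and choice $0$.

A vertex with clock $\theta$ and content $y$ is joined to every tuple $(\theta+1,\gamma,\cdot,y',\cdot)$ such that the queue operation $\gamma$ does not fail on $y$ and turns it into $y'$. A vertex of $B_2$ with clock $\theta$ and choice $\xi'$ forbids all signals except those of the form $(\theta+1,\cdot,\xi')$.

{\em Correctness.}
In each round, $\Phi$ forces the robber to advance his clock, and his demands force the cops to do the same. Since $\theta-1$, $\theta$, and $\theta+1$ are distinct in $\mathbb Z_3$, every piece traverses an edge in the direction in which we listed it.

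The first move of the robber is to the start instruction. When he has moved to an instruction $I$, the cops can reply if and only if the operation of $I$ does not fail on their contents. In that case their new contents are the new contents of the queues, and cop~2 is free to select his choice $\xi'$. If $I$ is accepting, the robber now has no move and loses. Otherwise he selects $\eta$ and moves to $I_{\xi',\eta}$. So the cops play the part of the existential player and the robber that of the universal player.
\end{proof}

\begin{lemma}[Signal game $\to$ \CR]\label{lem:graph}
Suppose we are given a signal game with $k\ge2$ cops and an integer $n$ such that
\[
k\le\frac{\sqrt n}{124}\qquad\text{and}\qquad |R|+\sum_{i=1}^k|B_i|\le\frac n{32}.
\]
In time $n^2\log^{O(1)}n$ one can construct an $n$-vertex graph $G$ of diameter two such that $\cop(G)\le k$ if and only if the cops win the signal game.
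\end{lemma}

\begin{proof}
{\em Preparations.}
Choose a prime $p$ with $\sqrt n/4\le p\le\sqrt n/2$, so that $p\ge31k$. We call the sets $\{c\}\times\F_p$ the \emph{columns} of the plane $\F_p^2$. Let $Y$ be the union of the columns $-2,-1,0,1,\dots,3k$. This will be the robber's refuge. It has three parts.
\begin{itemize}
\item For $j\in\{1,2\}$, the points of column $-j$ are the \emph{doors of type $j$}. We partition the doors into sets $D_1,\dots,D_k$, each containing at least three doors of each type.
\item In column $0$ we choose distinct points $e_{i,\sigma}$ for $i\in[k]$ and $\sigma\in\Sigma$. These are the \emph{exits}.
\item For $i\in[k]$, let $Y_i$ be the union of the columns $3i-2$, $3i-1$, and $3i$.
\end{itemize}

{\em Constructing the vertices.}
The graph $G$ contains $Y$, the graphs $R,B_1,\dots,B_k$, a \emph{trap} $\tau_\sigma$ for each $\sigma\in\Sigma$, and $k+1$ \emph{homes} $h_1,h_2,s_2,\dots,s_k$. Both $h_1$ and $h_2$ are homes of cop~1.

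We place all these vertices at distinct points of $\F_p^2$, with the vertices of $Y$ at their own points. The graph $R$, each graph $B_i$, the set of traps, and each single home get columns of their own. The number of columns needed is at most
\[
(3k+3)+\Bigl(\frac{n}{32p}+k+1\Bigr)+1+(k+1)\le 8k+\frac p2\le p .
\]
So there are at most $p^2\le n/4$ vertices so far. We add a set $Z$ of further vertices to make the total exactly $n$. To each vertex of $Z$ we assign a parabola $\{(c,c^2+\mu c+\nu):c\in\F_p\}$ with $\mu,\nu\in\F_p$, using each of the $p^2$ parabolas at least once.

{\em Constructing the edges.}
Besides the edges of $R,B_1,\dots,B_k$, the graph $G$ has exactly the following edges.
\begin{enumerate}
\item[(E1)] Distinct vertices $(c,z),(c',z')\in Y$ are adjacent if $z+z'=cc'$, unless both are doors or both lie in column $0$.
\item[(E2)] Each $q\in R$ is adjacent to all doors and to the exits $e_{i,\dem_i(q)}$, $i\in[k]$. We call these $k$ exits the \emph{exits of $q$}.
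\item[(E3)] Each $u\in B_i$ is adjacent to the doors in $D_i$ and to the exit $e_{i,\sig(u)}$.
\item[(E4)] The trap $\tau_\sigma$ is adjacent to all of $R$, $B_1$, and $D_2$, to every $u\in B_2$ with $\sigma\in\Phi(u)$, to the exit $e_{2,\sigma}$, and to all exits $e_{i,\sigma'}$ with $i\ne2$.
\item[(E5)] For $i\ge2$, the home $s_i$ is adjacent to all of $Y_i$ and $B_i$. The home $h_j$ is adjacent to all of $Y_1$, $B_1$, and $R\setminus\{q_0\}$, to all of column $0$, to the doors of type $j$, to all traps, and to $h_{3-j}$.
\item[(E6)] The set $Z$ is a clique. Each vertex of $Z$ is adjacent to $h_1$, $h_2$, all of $B_1$, and all vertices placed on its parabola.
\end{enumerate}
This can be done in the stated time.

\begin{claim}\label{cl:diam}
The graph $G$ has diameter two.
\end{claim}

\begin{proof}[Proof of the claim]
Every vertex outside $Z$ has a neighbor in the clique $Z$, so it is at distance at most two from all of $Z$. Two points in different columns lie on a common parabola. Two vertices of $R$ are both adjacent to every door. Any other two vertices in the same column are adjacent to a common home. Finally, $G$ is not complete.
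\end{proof}

For $y=(c_y,z_y)\in Y$, define the set of \emph{options} of $y$ by
\[
O(y)=\{(c,\,c_yc-z_y):1\le c\le3k\}.
\]
By (E1), $O(y)\subseteq N[y]$. We say that the cops are \emph{at home} if they occupy $s_2,\dots,s_k$ and one of $h_1,h_2$.

\begin{claim}\label{cl:guard}
\leavevmode
\begin{enumerate}
\item If the cops are at home and occupy $h_j$, then the unguarded vertices are exactly $q_0$ and the doors of type $3-j$.
\item A vertex of $Y\cup Z$ guards at most one vertex in each of the columns $-2$, $-1$, and $0$.
\item If $k$ cops guard all of $O(y)$ and none of them stands on $y$, then they are at home.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Item 1 follows from (E5) and (E6). For item 2, a vertex of $Y\cup Z$ has at most one neighbor in each column of $Y$, and each of the three columns is an independent set.

For item 3, we count the options guarded by a vertex $v\ne y$. A home guards exactly three. A vertex of $Z$ guards at most two, since a parabola meets a line in at most two points. A trap or a vertex of $R$ or $B_i$ guards none. Let $v=(c_v,z_v)\in Y$. An option in column $c$ that is adjacent to $v$ satisfies $(c_y-c_v)c=z_y-z_v$. As $v\ne y$, this equation has at most one solution. Counting $v$ itself, $v$ guards at most two options.

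There are $3k$ options. So all cops stand on homes, and no two of them guard the same option. Since $h_1$ and $h_2$ guard the same options, the cops are at home.
\end{proof}

{\em Correctness.} We treat the two directions in turn.

\begin{claim}\label{cl:yes}
If the cops win the signal game, then $\cop(G)\le k$.
\end{claim}

\begin{proof}[Proof of the claim]
The cops start on $h_1,s_2,\dots,s_k$. By Claim~\ref{cl:guard}, the robber must start on $q_0$ or on a door of type~2. In the second case cop~1 moves to $h_2$. No two doors are adjacent, so the robber must then move to $q_0$. In both cases the cops next move to $u_1^0,\dots,u_k^0$ and begin to follow their winning strategy.

Suppose the robber is to move from $q\in R$, while each cop $i$ stands on some $u_i\in B_i$ with $\sig(u_i)=\dem_i(q)$. Together the cops guard all doors and all exits of $q$. Cop~1 also guards the traps, $h_1$, $h_2$, and $Z$. This covers all neighbors of $q$ outside $R$, so the robber must move to some $q'\in N_R[q]$.

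If this move is legal in the signal game, the cops reply according to their strategy. Otherwise $\sigma=\dem_2(q')$ belongs to $\Phi(u_2)$. Then cop~2 moves to $\tau_\sigma$ and the others stay. The trap guards $R$, $D_2$, and all exits of $q'$. The remaining doors are guarded by the other cops, and cop~1 still guards the traps, $h_1$, $h_2$, and $Z$. So all of $N[q']$ is guarded and the robber is caught. As the strategy is winning, the robber can make only finitely many legal moves.
\end{proof}

For the other direction, assume that the robber wins the signal game, and fix a winning strategy for him. Call a position in $G$ with the cops to move \emph{safe} if one of the following holds.
\begin{enumerate}
\item[(S1)] The robber stands on an unguarded vertex of $Y$.
\item[(S2)] The robber stands on $q_0$ and the cops are at home. We then renumber the cops so that cop $i$ stands on $s_i$ for $i\ge2$.
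\item[(S3)] The robber stands on $q\in R$ and each cop $i$ on some $u_i\in B_i$. Moreover, this position arises after a move of the robber in a play of the signal game in which he follows his strategy. In particular, $\dem_2(q)\notin\Phi(u_2)$.
\end{enumerate}
In all three cases the robber's vertex is unguarded. The next claim shows that in the last two cases any deviation from the signal game lets him escape.

\begin{claim}\label{cl:force}
Suppose that in a position of type \textup{(S2)} or \textup{(S3)}, with the robber on $q$, each cop $i$ moves to a vertex $v_i$. If all doors and all exits of $q$ are now guarded, then $v_i\in B_i$ and $\sig(v_i)=\dem_i(q)$ for all $i\in[k]$.
\end{claim}

\begin{proof}[Proof of the claim]
By the list of edges, $v_i$ lies in $B_i\cup Y\cup Z$ or is a home of cop $i$, with three exceptions:
\begin{itemize}
\item $v_1$ may be a trap;
\item in case (S2), $v_1$ may lie in $R\setminus\{q_0\}$;
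\item in case (S3), $v_2$ may be a trap $\tau_\sigma$ with $\sigma\ne\dem_2(q)$.
\end{itemize}

Suppose $v_1\in R$. Then we are in case (S2), and $v_1$ guards none of the $k$ exits $e_{i,\init}$ of $q_0$. Every other cop guards at most one of them, by (E3), (E5), and item~2 of Claim~\ref{cl:guard}. This leaves an exit unguarded, so $v_1\notin R$.

Choose $j$ with $v_1\ne h_j$. Then no cop stands on $h_j$ or in $R$. Let $J$ be the set of indices $i\ne2$ with $v_i\notin B_i$. The sets $D_i$ with $i\in J$ contain at least $3|J|$ doors of type $j$. These doors are not guarded by a trap, by a home other than $h_j$, or by a cop $i'$ standing in $B_{i'}$. So they are guarded by the cops in $Y\cup Z$. There are at most $|J|+1$ such cops, and each guards at most one door of type $j$. Hence $3|J|\le|J|+1$, and $J$ is empty.

It follows that cop~2 alone guards the doors in $D_2$, of which at least three have type $j$. So $v_2$ lies in $B_2$ or is a trap $\tau_\sigma$ with $\sigma\ne\dem_2(q)$. In the second case nobody guards $e_{2,\dem_2(q)}$. Thus $v_i\in B_i$ for all $i$. Now only cop $i$ can guard $e_{i,\dem_i(q)}$, and (E3) gives $\sig(v_i)=\dem_i(q)$.
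\end{proof}

We show that after any move of the cops from a safe position, the robber can move to a safe position.

In case (S1), let $y$ be his vertex. No cop can have reached $y$. If an option of $y$ is unguarded, he moves there. Otherwise the cops are at home by Claim~\ref{cl:guard}, and they occupy some $h_j$. If $y$ is a door, he moves to $q_0$, which gives (S2). If $y$ is not a door, then by (E1) it is adjacent to a door of type $3-j$. This door is unguarded, and he moves there.

In cases (S2) and (S3), if a door or an exit of his vertex is unguarded, he moves there, which gives (S1). Otherwise Claim~\ref{cl:force} applies. In case (S2) it shows that the cops stand on $u_1^0,\dots,u_k^0$, and a new play of the signal game begins. In case (S3) it shows that the cops have made a legal reply. Either way, the robber makes the next move of his strategy, which gives (S3).

It remains to choose the robber's first vertex. He picks some $y\in Y$ that no cop occupies, and starts on the vertex to which the rule for (S1) would take him from $y$. This position is safe. So he is never caught, and $\cop(G)>k$. Together with Claims~\ref{cl:diam} and~\ref{cl:yes}, this proves the lemma.
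\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Cops and Robber}

\begin{restatetwo}
There is a constant $C$ such that, for every algorithm for \CR{} on graphs of diameter two, all sufficiently large $n$, and all $2\le k\le\sqrt n/C$, the algorithm makes more than $(n/(Ck))^k$ steps on some instance $(G,k)$ with $n$ vertices. For $k\le n$, the problem can be solved on all graphs in time $(9n/k)^k\,n^{O(1)}$.
\end{restatetwo}

\begin{proof}
The plan is to encode the run of a program in a graph, and to let that program ask the algorithm about this graph and do the opposite. Let $\kappa$ be the constant of Lemma~\ref{lem:queue}, and put $C=2^{\kappa+16}$. All estimates below are uniform in $k$ for $2\le k\le\sqrt n/C$.

{\em Parameters.}
Let
\[
w=\Bigl\lfloor\log\frac{n}{2^{12}k}\Bigr\rfloor,\qquad
w_0=\lfloor w/2\rfloor,\qquad
S=kw+w_0,\qquad
\ell=S-\lceil\kappa\log S\rceil .
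\]
Then $\frac12\log n\le w\le\log n$, and $w\le\ell\le S\le2k\log n$ for large $n$. Let $x$ be a string of length $O(\log n)$ that begins with the code of a program. For large $n$ we have $|x|<\ell^2$, so Lemma~\ref{lem:queue} applies. It gives a $(k,w)$-program with
\[
O\bigl(\sqrt{n/k}\cdot k\log^4n\bigr)=O(n^{3/4}\log^4n)
\]
instructions. In the signal game of Lemma~\ref{lem:signal} we therefore have $|R|\le n/64$ for large $n$, and $\sum_i|B_i|\le61k2^w\le n/64$. Now Lemma~\ref{lem:graph} gives an $n$-vertex graph $G_x$ of diameter two such that
\begin{equation}\label{eq:equiv}
\cop(G_x)\le k\iff x\text{ is $\ell$-accepting}.
\end{equation}
The whole construction takes time $n^2\log^{O(1)}n$.

{\em The time budget.}
Put $T=(n/(Ck))^k$. For $k\ge4$ we have $T\ge n^2$, since $n/(Ck)\ge\sqrt n$. For $k\in\{2,3\}$ we have $T=\Omega(n^2)$ directly. Moreover,
\[
2^w\ge\frac{n}{2^{13}k},\qquad 2^{w_0}=\Omega(n^{1/4}),\qquad S\le2k\log n\le2^k\log n .
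\]
Hence for large $n$,
\begin{equation}\label{eq:budget}
\frac{2^\ell}{\ell^3}\ \ge\ \frac{2^{kw+w_0}}{2S^{\kappa+3}}\ \ge\ \Bigl(\frac{n}{2^{\kappa+16}k}\Bigr)^k\cdot\frac{2^{w_0}}{2\log^{\kappa+3}n}\ \ge\ n^{1/5}\,T .
\end{equation}

{\em Diagonalization.}
Let $\cA$ be an algorithm for \CR{} on graphs of diameter two. We define a RAM program $\cD$ whose input $x$ consists of the code of a program followed by encodings of $n$ and $k$. The program $\cD$ constructs $G_x$, runs $\cA$ on $(G_x,k)$, and accepts if and only if $\cA$ answers that $\cop(G_x)>k$.

Now let $x$ consist of the code of $\cD$ itself followed by $n$ and $k$, so that $|x|=O(\log n)$. Suppose that $\cA$ makes at most $T$ steps on all $n$-vertex instances with this $k$. Then $\cD$ halts on $x$ after $O(T)+n^2\log^{O(1)}n$ steps, and it uses numbers of $O(\log(n+T))=O(\ell)$ bits. By~\eqref{eq:budget} and $T=\Omega(n^2)$, for large $n$ this is within the limits of $2^\ell/\ell^3$ steps and $\ell^2$ bits. So $x$ is $\ell$-accepting if and only if $\cD$ accepts $x$, that is, if and only if $\cop(G_x)>k$. This contradicts~\eqref{eq:equiv} and proves the lower bound.

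{\em The upper bound.}
As in~\cite{PPV22}, we let the cops move one at a time, but we do not distinguish between them. A position consists of the robber's vertex, the multiset of vertices of the cops that have moved in the current round, and the multiset of vertices of those that have not. The next piece to move is a cop on the least vertex of the second multiset, or the robber if that multiset is empty. The number of positions is
\[
n\binom{2n+k-1}{k}\le n\Bigl(\frac{3en}{k}\Bigr)^k\le n\Bigl(\frac{9n}{k}\Bigr)^k ,
\]
and each has at most $n$ successors. We build the graph of positions with $n^{O(1)}$ work per position. Backward induction from the captures then finds all positions won by the cops, in time linear in the size of this graph. Finally, we test whether some placement of the cops wins against every placement of the robber.
\end{proof}

\subsection{Cop Number}

\begin{restateone}
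There is a constant $c>0$ such that every algorithm for \CN{} on graphs of diameter two has worst-case running time at least $2^{c\sqrt n\log n}$ for all sufficiently large $n$. On these graphs the problem can be solved in time $2^{O(\sqrt n\log n)}$.
\end{restateone}

\begin{proof}
An algorithm for \CN{} solves \CR{} with $O(1)$ additional steps. Apply Theorem~\ref{thm:allk} with $k=\lfloor\sqrt n/C\rfloor$. Since $n/(Ck)\ge\sqrt n$, the worst-case running time is at least $n^{k/2}-O(1)$. For large $n$ this exceeds $2^{c\sqrt n\log n}$ with $c=1/(3C)$.

For the upper bound, run the algorithm of Theorem~\ref{thm:allk} for $k=1,2,\dots$ until it answers yes. By Proposition~\ref{prop:wagner} it stops at some $k\le\sqrt{2n}$, so the total time is $2^{O(\sqrt n\log n)}$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

On graphs of diameter two, the deterministic complexity of the cop number is now known up to a constant factor in the exponent. Several questions remain.

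\paragraph{General graphs}
For arbitrary connected graphs, our lower bound is known to be tight only under Meyniel's conjecture. Is there a converse? That is, would an algorithm with running time $2^{O(\sqrt n\log n)}$ imply the conjecture? To prove this along our lines, one would need to use an arbitrary graph of large cop number as the refuge. Our argument relies on the robber having many options that no single vertex can guard, and this confines it to $k=O(\sqrt n)$.

\paragraph{Other questions}
\begin{itemize}
\item Does Theorem~\ref{thm:copnumber} extend to bounded-error randomized algorithms? Our diagonalization applies only to deterministic ones.
\item What is the best constant $c$ in Theorem~\ref{thm:copnumber}? We have not tried to optimize it.
\item Does the bound $2^{\Omega(\sqrt n\log n)}$ hold for graphs of bounded degree?
\end{itemize}

\end{document}
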